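\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent\emph{#1. (#2)}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Global Convergence Rates for Gradient Flows of\\ Attraction-Repulsion Functionals with Power Kernels in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
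We study the Wasserstein gradient flow on the real line of a functional in which mass is attracted to a datum by the kernel $|x|^{q_a}$ and repels itself by the kernel $|x|^q$, where $1<q<2$. For all bounded, compactly supported data we prove that the whole trajectory converges to the minimizer at an algebraic rate. If the attraction is stronger, the excess energy is $O(t^{-(q+1)/(q-1)})$, and this exponent is optimal for every datum. In the symmetric case, where the excess energy is a squared maximum mean discrepancy, it is $O(t^{-2/(2q-1)})$, and no exponent above $2$ holds in general. No smallness, smoothness or lower bound is assumed. Both rates come from \L{}ojasiewicz inequalities in which the dissipation is replaced by its forward maximal function in time.
\end{abstract}

\section{Introduction}

\subsection{Problem statement and related work}

In the halftoning method of \cite{FHS}, a picture $\omega$ is approximated by particles which are drawn towards it and push each other apart. For power kernels on the real line, the continuum energy is
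\[
\cE[\mu]=\int V\dd\mu-\frac12\iint\psi(x-y)\dd\mu(x)\dd\mu(y),\qquad \psi(x)=|x|^q,\quad V=|\cdot|^{q_a}*\omega,
\]
and its gradient flow in the $2$-Wasserstein space is
\begin{equation}\label{eq:flow}
\partial_t\mu+\partial_x(\mu u)=0,\qquad u=\psi'*\mu-V',\qquad \mu(0)=\mu_0 .
\end{equation}
Throughout, $1<q<2$ and $q\le q_a\le2$. The functions $\mu_0$ and $\omega\not\equiv0$ are non-negative, bounded and compactly supported, and $\int\mu_0=1$. We distinguish
\begin{itemize}
\item the case of \emph{stronger attraction}: $q_a>q$, or $q_a=q$ and $\int\omega>1$;
\item the \emph{symmetric} case: $q_a=q$ and $\int\omega=1$.
\end{itemize}
In both, $\cE$ has a unique minimizer $\mu^*$ among compactly supported probability measures, and $\mu^*=\omega$ in the symmetric case. We are interested in the decay of
\[
E(t):=\cE[\mu(t)]-\cE[\mu^*].
\]

The large-time behavior of \eqref{eq:flow} was studied by H\"utter \cite{H} and by Di Francesco, Fornasier, H\"utter and Matthes \cite{DFHM}. By \cite[Theorem 3.11]{H}, $\mu(t_k)$ tends to some steady state along some sequence $t_k\to\infty$ if $q<q_a<2$ or $q=q_a<4/3$. Recent work treats all dimensions. Fornasier, Huang and Sun \cite{FHuS} prove confinement for stronger attraction and convergence of a subsequence to a steady state. In the symmetric case, Rosenzweig, Slep\v cev and Wang \cite{RSW} show that all limit points are critical, and that $\mu(t)\to\omega$ if moment and $L^p$ bounds hold uniformly in time. These results give no rate, and global Polyak--\L{}ojasiewicz inequalities are shown to fail in \cite{RSW}.

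For repulsion weaker than Newtonian, rates are known in other settings. Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} obtain sharp algebraic rates on the torus for positive, Sobolev regular data which start close to the target. Lin and Rigollet \cite{LR} obtain global decay for interaction energies whose equilibrium is the uniform measure on a manifold. We are not aware of an earlier global rate for \eqref{eq:flow} with $1<q<2$. Our results, for all data as above, are the following.
\begin{itemize}
\item For stronger attraction, $E(t)\le Ct^{-(q+1)/(q-1)}$, and the exponent is optimal for every $\omega$ and $q_a$ (Theorem \ref{thm:A}). It is the exponent which the local theorem of \cite{CCCF} would give if its regularity index could be set to zero.
\item In the symmetric case, $E(t)\le Ct^{-2/(2q-1)}$. If the support of $\omega$ is disconnected, no exponent above $2$ holds for all $\mu_0$ (Theorem \ref{thm:B}).
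\end{itemize}
The constants depend on $\mu_0$ only through a bound on its support. We do not determine the optimal exponent in the symmetric case.

\subsection{Overview of the sections}

Equation \eqref{eq:flow} has atomic steady states, such as the Dirac mass at the zero of $V'$. Bounded densities come arbitrarily close to them, so the dissipation $D=-E'$ does not control any power of $E$. However, concentrated mass spreads quickly. We therefore work with
\begin{equation}\label{eq:Dstar}
D^*(t):=\sup_{\tau>0}\frac{E(t)-E(t+\tau)}{\tau}\ \ge D(t).
\end{equation}
Section \ref{sec:prel} contains preliminaries. In Section \ref{sec:inst} we show that wherever the velocity increases in space, a definite amount of energy is dissipated soon afterwards. Such instability of concentrations, and the role of the fractional Laplacian, are familiar from the study of local minimizers \cite{BCLR,CDM}.

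In Section \ref{sec:A} we sum this local estimate over all positions and scales, within a transport argument of HWI type \cite{OV}. In Section \ref{sec:B}, where $\mu^*$ has no lower bound, we compare the velocity with all translates of a fixed profile. This is related to Modica's gradient bound \cite{Mo} and to the two-point method of \cite{KNV}.

\section{Preliminary observations}\label{sec:prel}

We put $\beta=q-1\in(0,1)$ and $\jp x=(1+x^2)^{1/2}$, and
\[
k=\psi''=q\beta|x|^{\beta-1},\qquad k_1=\min\{k,k(1)\},\qquad k_0=k-k_1,\qquad \theta(x)=\jp x^{\beta-2},
\]
with $k(0)=k_0(0)=\infty$. We fix $\gamma\in(q/2,1)$, so that $\gamma>\beta$. We also fix an even, smooth probability density $\eta$ supported in $[-1,1]$, and set $\eta_r=r^{-1}\eta(\cdot/r)$. The positive constants $c,C$ may change from line to line.

\subsection{The pseudo-inverse and the energy}

By \cite[Theorem 3.4, Lemma 3.10]{H}, see also \cite{DFHM}, there is a unique global solution which is bounded and compactly supported, locally uniformly in time. Its pseudo-inverse $X(t,z)$, $z\in(0,1)$, satisfies
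\[
\partial_tX=u(t,X),\qquad -\frac{\mathrm d}{\mathrm dt}\cE[\mu(t)]=D(t)=\int_0^1|\partial_tX|^2\dd z,
\]
and $D$ is continuous. The function $w:=\partial_xu=k*\mu-V''$ is continuous in $x$ and bounded locally uniformly in time. Thus $\mu(t)$ is the image of $\mu_0$ under the flow of $u$, and trajectories never meet.

By the composition formula for Riesz kernels,
\[
V''=k*\tw+c_0,\qquad 0\le\tw\in L^\infty(\R),\quad c_0\ge0.
\]
Here $\tw=\omega$ if $q_a=q$, and $\tw=c|\cdot|^{q_a-q-1}*\omega$ if $q<q_a<2$, with $c_0=0$ in both cases. If $q_a=2$, then $\tw=0$ and $c_0>0$. In all cases $V''$ is bounded, and $[V'']_{C^\beta}\le C\|\tw\|_\infty$ because $\|k(\cdot+h)-k\|_{L^1}=C|h|^\beta$.

Let $L$ be the multiple of $(-\Delta)^{\beta/2}$ which inverts convolution with $k$, and let $\cL=L\partial_x$:
\begin{align}
Lg(x)&=c_\beta\int_0^\infty\big(2g(x)-g(x+\rho)-g(x-\rho)\big)\rho^{-1-\beta}\dd\rho,\notag\\
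\cL g(x)&=c_\beta'\int_0^\infty\big(2\rho g'(x)-g(x+\rho)+g(x-\rho)\big)\rho^{-2-\beta}\dd\rho.\label{eq:L}
\end{align}
Then $\cL u=\mu-\tw$, in the sense that
\begin{equation}\label{eq:weak}
\int\zeta\dd(\mu-\tw)=-\int u\,\cL\zeta\dd x,\qquad\zeta\in C_c^\infty(\R).
\end{equation}
We have $\int\cL\zeta=0$ and $|\cL\zeta|\le C_\zeta\jp x^{-2-\beta}$. If $0\le\zeta\not\equiv0$, then \eqref{eq:L} gives
\begin{equation}\label{eq:sign}
\cL\zeta\ge c_\zeta\jp x^{-2-\beta}\ \text{ to the right of }\supp\zeta,\qquad
\cL\zeta\le-c_\zeta\jp x^{-2-\beta}\ \text{ to its left}.
\end{equation}

Let $\sigma=\mu-\nu$ be a difference of compactly supported probability measures. Denote its distribution function by $f$, and let $v=\psi'*\sigma=k*f$. The Fourier representation \cite[Section 2.2]{H} reads
\begin{equation}\label{eq:fourier}
\|\sigma\|^2:=-\frac12\iint\psi(x-y)\dd\sigma\dd\sigma
=c\int|\xi|^{-2-\beta}|\widehat\sigma|^2\dd\xi=c'\int|\xi|^{\beta}|\widehat v|^2\dd\xi .
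\end{equation}
We call $\zeta$ a \emph{bump at scale $\ell$} if it is supported in an interval of length $O(\ell)$ and $|\zeta''|=O(\ell^{-2})$. For such $\zeta$, Cauchy--Schwarz yields
\begin{equation}\label{eq:bump}
\Big|\int\zeta\dd\sigma\Big|\le C\ell^{-q/2}\|\sigma\|,\qquad
\Big|\int\zeta f\Big|\le C\ell^{1-q/2}\|\sigma\|,\qquad
\Big|\int\zeta v\Big|\le C\ell^{q/2}\|\sigma\|.
\end{equation}
With $\phi_\mu=V-\psi*\mu$, so that $\phi_\mu'=-u$, we have
\begin{equation}\label{eq:expand}
\cE[\mu]-\cE[\nu]=\int\phi_\nu\dd\sigma+\|\sigma\|^2=\int\phi_\mu\dd\sigma-\|\sigma\|^2 .
\end{equation}
In particular $\cE$ is strictly convex, and $E=\|\mu-\omega\|^2$ in the symmetric case.

\begin{lemma}[Decay from maximal dissipation]\label{lem:decay}
Let $\Lambda(s)=\sum_jC_js^{-\alpha_j}$ be a finite sum with $C_j,\alpha_j>0$. If $E(T)>0$ and $E\le\Lambda(E)D^*$ on $[0,T]$, then $T\le C\Lambda(E(T))$, where $C$ depends only on the $\alpha_j$.
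\end{lemma}

\begin{proof}
Set $G(s)=\int_s^\infty\Lambda(s')\dd s'/s'\le C\Lambda(s)$. Let $t$ be the largest time in $[0,T]$ with $G(E(t))\ge t/2$. Choose $\tau>0$ such that $E(t)-E(t+\tau)\ge\tau E(t)/(2\Lambda(E(t)))$. Then $\tau\le2\Lambda(E(t))$. Since $\Lambda(s)/s$ decreases, also $G(E(t+\tau))\ge G(E(t))+\tau/2$. Hence $T<t+\tau\le C\Lambda(E(t))\le C\Lambda(E(T))$.
\end{proof}

\subsection{Growth of the support}

Fix a large $R_0$ with $\supp\omega\subset[-R_0/4,R_0/4]$. Given $\mu$, let $R_\pm\ge R_0$ be minimal such that $\supp\mu\subset[-R_-,R_+]$. Put $R=\max R_\pm$ and
\[
\mathcal G=1_{\{R_+>R_0\}}R_+^{1-\beta}u(R_+)-1_{\{R_->R_0\}}R_-^{1-\beta}u(-R_-).
\]
Along the flow, $(R_+^{2-\beta}+R_-^{2-\beta})'=(2-\beta)\mathcal G$ for almost every $t$. The bound on $R(t)$ in part (i) below is also proved in \cite{FHuS}.

\begin{lemma}[Support bounds]\label{lem:supp}
(i) For stronger attraction there is $R_1$ such that $\mathcal G<0$ for every compactly supported probability measure with $R>R_1$. Hence $R(t)\le C$.

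(ii) In the symmetric case $\mathcal G\le C\sqrt E$. Hence $R(t)^{3-q}\le C\big(1+\int_0^t\sqrt{E}\big)$.
\end{lemma}

\begin{proof}
\emph{Ad (i):} If $R_0$ is large, there is $\eps\in(0,1)$ with $\pm V'(\pm x)\ge(1+\eps)qx^\beta$ for $x\ge R_0$. Let $\bar x$ be the mean of $\mu$. By concavity of $s\mapsto s^\beta$,
\[
\pm R_\pm^{1-\beta}u(\pm R_\pm)\le q(\mp\beta\bar x-\eps R_\pm).
\]
If both $R_\pm$ exceed $R_0$, the terms with $\bar x$ cancel. If $R_\mp=R_0$, then $\mp\bar x\le R_0$. So $R_1=R_0/\eps$ will do.

\emph{Ad (ii):} Take $\nu=\omega$, so that $u=k*f$. Then
\[
\frac{u(R_+)}{k(R_+)}=\int f+\int_{-\infty}^{R_+}\Big[\Big(1-\frac y{R_+}\Big)^{\beta-1}-1\Big]f(y)\dd y .
\]
The bracket has the sign of $y$, and $yf(y)\le0$ for $|y|>R_0/4$. The last integral therefore only grows if we insert a smooth cut-off which equals $1$ on $[-R_0/4,R_0/4]$ and vanishes outside $[-R_0/2,R_0/2]$. By \eqref{eq:bump} and symmetry,
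\[
\pm R_\pm^{1-\beta}u(\pm R_\pm)\le\pm q\beta\int f+C\sqrt E .
\]
If both $R_\pm$ exceed $R_0$, the integrals cancel. If $R_-=R_0$, then $f=0$ on $(-\infty,-R_0)$ and $f\le0$ on $(R_0,\infty)$, so $\int f\le C\sqrt E$ by \eqref{eq:bump}. The case $R_+=R_0$ is analogous.
\end{proof}

\subsection{Rescaling}

Let $p\in\R$ and $r,m>0$. To look at the solution \emph{in the cell} $(p,r,m)$ at time $t$ means to take $p$ and $t$ as the origins of space and time, and to measure length, mass, velocity and time in the units
\[
r,\qquad m,\qquad mr^\beta,\qquad r^{1-\beta}/m .
\]
We keep the same letters for the rescaled quantities. Equations \eqref{eq:flow} and \eqref{eq:weak} keep their form, and the labels $z$ range over $(0,1/m)$. The norm $\|\tw\|_\infty$ is multiplied by $r/m$, while $D$ and $D^*$ are divided by $m^3r^{2\beta}$. In the units of the cell we define its \emph{local dissipation}
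\[
\cD=\int\theta(X(0,z))\Big(|\partial_tX(0,z)|^2+\int_0^1|\partial_tX(s,z)|^2\dd s\Big)\dd z\ \le2D^* .
\]

\section{Instability of expanding configurations}\label{sec:inst}

We shall use the one-sided growth condition
\begin{equation}\label{eq:growth}
u(y)-u(x)\le M\big(\jp x^\gamma+\jp y^\gamma\big)\qquad\text{for all }x<y .
\end{equation}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $\mu\ge0$ be a Radon measure, let $g$ be continuous with polynomial growth, and let $u$ be a primitive of $w=k_0*\mu+g$. Assume that \eqref{eq:growth} holds, that $\int|u|\jp x^{-2-\beta}\dd x<\infty$, and that $\cL u\le\mu$ in distributions. If $w\le0$ on $\supp\mu$, then $w\le0$ on $\R$.
\end{lemma}

\begin{proof}
On each component of $\R\setminus\supp\mu$, the function $k_0*\mu$ is convex. By monotone convergence it is continuous up to the endpoints, where it is at most $-g$. On a bounded component, $w$ is thus at most the oscillation of $g$. It follows that $w_+$ is continuous on $\R$. It has polynomial growth, since $k_0*\mu(x)$ is bounded by the sum of its values at those endpoints of the component of $x$ which lie within distance $1$ of $x$.

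Suppose that $w(x_1)=2\kappa>0$. Put $P(x)=\exp(\eps\jp x^{1-\gamma})$, $u_\delta=u*\eta_\delta$ and $w_\delta=u_\delta'$. For small $\eps$ and $\delta$, the quotient $w_\delta/P$ attains its maximum at a point $p$ with $w_\delta(p)\ge\kappa$. For fixed $\eps$, this point stays bounded as $\delta\to0$. By continuity of $w_+$, the interval $[p-\delta,p+\delta]$ misses $\supp\mu$ when $\delta$ is small. Hence $\cL u_\delta(p)\le0$.

Let $\ell=K\jp p^\gamma$. By \eqref{eq:growth} we can fix $K=K(M,\kappa)$ so that $u_\delta(p+\rho)-u_\delta(p-\rho)\le\kappa\rho$ for $\rho\ge\ell$. On $[p-\ell,p+\ell]$ we have $\jp x\asymp\jp p$ and $|P''|\le C\eps\ell^{-2}P(p)$, with constants depending on $K$. Since $w_\delta\le w_\delta(p)P/P(p)$, we obtain
\[
2\rho w_\delta(p)-u_\delta(p+\rho)+u_\delta(p-\rho)\ge
\begin{cases}-C\eps\,w_\delta(p)\rho^3\ell^{-2},&\rho\le\ell,\\ w_\delta(p)\rho,&\rho\ge\ell.\end{cases}
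\]
By \eqref{eq:L}, $\cL u_\delta(p)\ge c_\beta'w_\delta(p)\ell^{-\beta}(1/\beta-C\eps)$. This is positive for small $\eps$, a contradiction.
\end{proof}

\begin{proposition}[Local dissipation estimate]\label{prp:local}
For every $M\ge1$ there is $c(M)>0$ with the following property. Suppose that in a cell, at time $0$,
\[
\|\tw\|_\infty\le M,\qquad\int\theta\dd\mu\le M,
\]
that \eqref{eq:growth} holds, and that $u(y_0)-u(x_0)\ge1/M$ for some $-1\le x_0<y_0\le1$. Then $\cD\ge c(M)$.
\end{proposition}

\begin{proof}
\step1{Compactness} Write $w=k_0*\mu+g$ with $g=k_1*\mu-V''$. We have $|k_1'|\le C\theta$ and $\theta(x-y)\le C\jp x^2\theta(y)$. Hence, for $K\ge1$ and $-K\le x<y\le K$,
\begin{equation}\label{eq:holder}
|g(y)-g(x)|+\int_x^yk_0*\mu\le CMK^3(y-x)^\beta .
\end{equation}
Condition \eqref{eq:growth} on $[-1,1]$ now bounds $g(0)$ from above. The inequality
\[
1/M\le(y_0-x_0)g(0)+CM(y_0-x_0)^\beta
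\]
bounds it from below, because $g(0)<0$ forces $y_0-x_0\ge c$.

Assume that a sequence of such cells has $\cD_n\to0$. Along a subsequence, $\mu_n(0)\to\mu$ vaguely, while $g_n\to g$ and $u_n-u_n(0)\to u$ locally uniformly in space, at time $0$. The limit $u$ is a primitive of $w=k_0*\mu+g$ and satisfies \eqref{eq:growth}, and $g$ has polynomial growth. Moreover, $u$ is not non-increasing. Since $\int\theta u_n^2\dd\mu_n\to0$, it is constant on $\supp\mu$.

Let $0\le\zeta\in C_c^\infty$. By \eqref{eq:sign} and \eqref{eq:growth}, the functions $-(u_n-u_n(0))\cL\zeta$ are bounded below by $-C\jp x^{\gamma-2-\beta}$. Fatou's Lemma and \eqref{eq:weak} give $-\int u\cL\zeta\le\int\zeta\dd\mu$. Together with \eqref{eq:sign}, this also shows that $\int|u|\jp x^{-2-\beta}\dd x<\infty$.

\step2{The limit has no atoms} Suppose that $\mu(\{x_*\})>2a>0$. The maximal displacement $\Delta_n(z)=\max_{s\le1}|X_n(s,z)-X_n(0,z)|$ satisfies $\int\theta(X_n(0,z))\Delta_n^2\dd z\le\cD_n$. Given a small $\eps>0$, for large $n$ we can therefore find labels $z_1<z_2$ with $z_2-z_1\ge a$ whose trajectories stay in $B_{2\eps}(x_*)$ for $0\le s\le1$.

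For $x\in B_1(x_*)$ and all $y,h$ we have $k_1(x-y-h)\ge k_1(x-y)-C\theta(y)|h|$, because $k_1$ is radially non-increasing. By Cauchy--Schwarz,
\[
g_n(s,x)\ge g_n(0,x)-C\sqrt{M\cD_n}\ge-C\qquad\text{on }[0,1]\times B_1(x_*),
\]
where $C$ does not depend on $\eps$. The distance $\ell(s)\in(0,4\eps]$ between the two trajectories thus satisfies
\[
\ell'=\int_{X_n(s,z_1)}^{X_n(s,z_2)}w_n\dd x\ge\ell\,\big(ak_0(\ell)-C\big)\ge\tfrac12aq\beta\,\ell^\beta
\]
if $\eps$ is small. Hence $\ell(1)^{1-\beta}\ge\frac12aq\beta(1-\beta)$, which contradicts $\ell(1)\le4\eps$ for small $\eps$.

\step3{Conclusion} The function $w$ is lower semi-continuous. If $w(x)>0$ at some $x\in\supp\mu$, then $u$ increases strictly near $x$. Then $x$ is isolated in $\supp\mu$, contrary to Step 2. So $w\le0$ on $\supp\mu$, and Lemma \ref{lem:max} shows that $u$ is non-increasing. This contradicts Step 1.
\end{proof}

\section{The case of stronger attraction}\label{sec:A}

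\begin{theorem}[Optimal rate]\label{thm:A}
Assume stronger attraction.

(i) For all $t>0$,
\[
E(t)\le Ct^{-\frac{q+1}{q-1}},\qquad W_{q+1}(\mu(t),\mu^*)\le Ct^{-\frac1{q-1}},
\]
where $C$ depends only on $q$, $q_a$, $\omega$ and a bound on $\supp\mu_0$.

(ii) There is an admissible $\mu_0\le1$, the same for all $q$, $q_a$ and $\omega$, such that $E(t)=O(t^{-\alpha})$ fails for every $\alpha>\frac{q+1}{q-1}$.
\end{theorem}

\subsection{The minimizer}

We use two formulas of M.~Riesz \cite{Ri}, see also \cite{BGR}. Let $S=[a,b]$ and $\Pi(x)=|(x-a)(b-x)|^{\beta/2}$. Then $k*(1_S/\Pi)$ is a positive constant on $(a,b)$. For $y\notin S$,
\begin{equation}\label{eq:balayage}
k*P_y=k(\cdot-y)\ \text{ on }(a,b),\qquad\text{where }P_y(x)=\frac{\sin(\pi\beta/2)}{\pi}\,\frac{\Pi(y)1_S(x)}{\Pi(x)|x-y|}.
\end{equation}

\begin{proposition}[Structure of the minimizer]\label{prp:min}
The minimizer $\mu^*$ exists, and its support is an interval $S=[a,b]$. With $d(x)=\dist(x,\{a,b\})$, its density satisfies $\mu^*\asymp d^{-\beta/2}$ on $S$. Its velocity $u^*$ is non-increasing and vanishes on $S$. After subtracting a constant, $\phi^*=\phi_{\mu^*}$ vanishes on $S$, and $\phi^*\ge c\dist(\cdot,S)^{2+\beta/2}$ on each bounded set.
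\end{proposition}

\begin{proof}
For $K>R_1$, let $\mu^*$ be the unique minimizer among probability measures on $[-K,K]$. Every point of its support minimizes $\phi^*$ on $[-K,K]$. This gives $\mathcal G\ge0$, so $\supp\mu^*\subset[-R_1,R_1]$ by Lemma \ref{lem:supp}. Thus $\mu^*$ does not depend on $K$, and $\phi^*$ is minimal over $\R$ on $\supp\mu^*$.

At a point of $\supp\mu^*$ we have $u^*=0$, and the second differences of $\phi^*$ are non-negative. Fatou's Lemma gives $w^*=k*\mu^*-V''\le0$ there. In particular, $\mu^*$ has no atoms. Since $V'$ increases, $u^*$ satisfies \eqref{eq:growth}, and Lemma \ref{lem:max} yields $w^*\le0$ on $\R$. So $u^*$ is non-increasing and vanishes on the convex hull $S$ of the support.

By the formulas above, for a suitable multiple $c_1$ of $c_0$, the density
\[
\nu=\tw1_S+\int_{\R\setminus S}P_y\,\tw(y)\dd y+c_11_S/\Pi
\]
satisfies $k*\nu=V''$ on $(a,b)$. We have $\nu\le Cd^{-\beta/2}$, because $|x-y|\ge d(y)$ in \eqref{eq:balayage} and $k*\tw$ is finite. The potential $k*(\mu^*-\nu)=w^*$ is non-positive on $(a,b)$ and zero almost everywhere there. Hence $\int k*(\mu^*-\nu)\dd(\mu^*-\nu)\le0$, and $\mu^*=\nu$ by the strict positive definiteness of $k$.

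Either $c_1>0$ or $\tw(\R\setminus S)>0$. This is clear for $q_a>q$, and for $q_a=q$ we would otherwise have $\mu^*=\omega$, which has the wrong mass. The lower bound $\mu^*\ge cd^{-\beta/2}$ follows. Finally, for small $s>0$,
\[
w^*(b+s)\le w^*(b+s)-w^*(b)\le-cs^{\beta-1}\mu^*([b-s,b])+Cs^\beta\le-cs^{\beta/2},
\]
and similarly at $a$. Integrating twice and using the convexity of $\phi^*$ gives the last claim.
\end{proof}

From now on $\sigma=\mu-\mu^*$, $X^*$ is the pseudo-inverse of $\mu^*$, and $Y=X-X^*$. By Lemma \ref{lem:supp} we can fix $r_1$ with $4|Y|\le r_1$ for all times. For $p\in S$ and $0<r\le r_1$,
\begin{equation}\label{eq:m}
m(p,r):=\mu^*(B_r(p))\asymp r\,(r+d(p))^{-\beta/2}.
\end{equation}
In particular $cr\le m(p,r)\le Cr^{1-\beta/2}$. Also, $m$ changes by a bounded factor if $r$ does, or if $p$ moves within $S$ by $O(r)$.

\begin{lemma}[Coercivity]\label{lem:coer}
We have $\|\sigma\|^2\le E$ and
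\[
c\int_0^1|Y|^{q+1}\dd z\le\int_0^1|Y|^q\,m(X^*,|Y|)\dd z\le CE .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:expand}, $E=\int\phi^*\dd\mu+\|\sigma\|^2$. Fix $z$ and put $r=|Y(z)|$ and $m=m(X^*(z),r)$. If $\dist(X(z),S)\ge r/2$, then $r^qm\le Cr^{2+\beta/2}\le C\phi^*(X(z))$.

Otherwise, say $Y(z)>0$. Then $[X^*,X^*+r/2]\subset S$, and so $f\le-cm$ on $(X^*+r/2,X^*+r)$. Thus $|f*\eta_\rho(y)|\ge cm$ for $\rho\in[r/16,r/8]$ and $y-X^*\in(5r/8,7r/8)$. For these $\rho$ and $y$ we also have $\mu^*(B_{16\rho}(y))\le Cm$. Therefore
\[
r^qm\le C\iint_{|y-X^*(z)|<16\rho}\frac{|f*\eta_\rho(y)|^2}{\mu^*(B_{16\rho}(y))}\,\rho^\beta\dd y\,\frac{\mathrm d\rho}\rho .
\]
Integration in $z$ cancels the denominator. By Plancherel and \eqref{eq:fourier}, what remains is $C\|\sigma\|^2$.
\end{proof}

\subsection{Proof of the rate}

Fix a time. To $p\in S$ and $r\le r_1$ we attach the cell $(p,r,m(p,r))$, in which $\|\tw\|_\infty\le C$. In its units we define, with $v=u-u^*$,
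\[
\varphi_1=\eta*v-(\eta*v)(0),\qquad\varphi_2=\theta*\sigma,\qquad
N(p,r)=\sup_x\jp x^{-\gamma}\big(|\varphi_1(x)|+|\varphi_2(x)|\big).
\]
On the set of cells we use the measure $\mathrm d\lambda=m^2r^\beta\dd p\dd r/r$.

\begin{lemma}[Control of the cells]\label{lem:cells}
We have
\begin{equation}\label{eq:N}
\int N^2\dd\lambda\le CE,\qquad\sup_{r\le r_1}\int_Sm^2r^\beta N^2\dd p\le CE .
\end{equation}
In each cell,
\begin{equation}\label{eq:tame}
\theta*\mu(x)+|u(x)-\eta*u(x)|\le C(1+N)\jp x^\gamma,
\end{equation}
and \eqref{eq:growth} holds with $M=C(1+N)$.
\end{lemma}

\begin{proof}
The Sobolev inequality gives $N^2\le C\sum_i\int(\varphi_i^2+\varphi_i'^2)\jp x^{-2\gamma}\dd x$. In the original units,
\[
mr^\beta\varphi_1(x)=v*\eta_r(p+rx)-v*\eta_r(p),\qquad m\varphi_2(x)=\big(\theta(\cdot/r)*\sigma\big)(p+rx).
\]
By Plancherel in $p$, the integrals $\int_S m^2r^\beta\varphi_i(x)^2\dd p$, $i=1,2$, are bounded by multiples of
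\[
\int r^{-\beta}|e^{irx\xi}-1|^2|\widehat\eta(r\xi)|^2|\widehat v|^2\dd\xi\qquad\text{and}\qquad
\int r^{2+\beta}|\widehat\theta(r\xi)|^2|\widehat\sigma|^2\dd\xi .
\]
For $\varphi_1'$ the factor $|e^{irx\xi}-1|^2$ is replaced by $|r\xi|^2$, and for $\varphi_2'$ a factor $|r\xi|^2$ is added. Both $\widehat\eta$ and $\widehat\theta$ are bounded and decay rapidly. Integrating against $\mathrm dr/r$, or taking the supremum in $r$, we obtain at most $C\jp x^\beta\|\sigma\|^2$ by \eqref{eq:fourier}. As $2\gamma-\beta>1$, \eqref{eq:N} follows.

The integral of $d^{-\beta/2}$ over any ball $B_\rho(y)$ is at most $C\rho(\rho+d(y))^{-\beta/2}$. Moreover, $r+d(p)\le(r+d(p+rx))(1+|x|)$. Together with \eqref{eq:m}, this gives $\theta*\mu^*(x)\le C\jp x^{\beta/2}$ in the cell, and hence the bound on $\theta*\mu$. Next, $|\psi'-\eta*\psi'|\le C\theta$ and $|V'-\eta*V'|\le[V'']_{C^\beta}$, since $\eta$ is even. This proves \eqref{eq:tame}. Finally, $\eta*u=\eta*u^*+\varphi_1+\text{const}$ and $\eta*u^*$ is non-increasing, which gives \eqref{eq:growth}.
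\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:A}(i))]
\step1{Transport to the minimizer} Let $\iota(z)$ be the maximum of $u(y)-u(x)$ over all $x\le y$ lying between $X(z)$ and $X^*(z)$. By \eqref{eq:expand} and Lemma \ref{lem:coer},
\begin{equation}\label{eq:hwi}
E\le\int_0^1\int_{X(z)}^{X^*(z)}u\dd y\dd z\le\int_0^1|Y|\big(|u(X)|+\iota\big)\dd z
\le C\sqrt D\,E^{\frac1{q+1}}+\int_0^1|Y|\,\iota\dd z .
\end{equation}

\step2{Passing to cells} Let $I(p,r)$ be the maximum of $u(y)-u(x)$ over $-1\le x\le y\le1$, in the units of the cell. Let $\Gamma(z)$ be the set of cells with $|p-X^*(z)|\le|Y(z)|$ and $2|Y(z)|\le r\le4|Y(z)|$. On this set $\iota(z)\le mr^\beta I$, and its measure with respect to $\mathrm dp\dd r/r$ is comparable to $|Y(z)|$. Put $\chi(p,r)=m^{-1}|\{z:(p,r)\in\Gamma(z)\}|$, so that $\chi\le1$. By Fubini and Lemma \ref{lem:coer},
\[
\int_0^1|Y|\,\iota\dd z\le C\int\chi I\dd\lambda,\qquad\int\chi\dd\lambda\le C\int_0^1|Y|^qm(X^*,|Y|)\dd z\le CE .
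\]

\step3{Summation} Let $\eps\in(0,1)$. By Lemma \ref{lem:cells}, $I\le C(1+N)$. If $I\ge\eps$ and $N\le1/\eps$, then Proposition \ref{prp:local} gives $\cD\ge c_\eps$. So every cell satisfies both
\[
I\le C_\eps+\eps N^2\qquad\text{and}\qquad I\le\eps+C\eps N^2+C_\eps\cD .
\]
We use the first bound for $r\le r_0$ and the second for $r>r_0$. Since $d^{-\beta}$ is integrable on $S$, we have $\lambda(\{r\le r_0\})\le Cr_0^{q+1}$. The time unit $r^{1-\beta}/m$ of a cell is at most $\tau_r:=Cr^{-\beta}$. In the original units, therefore,
\[
m^2r^q\cD\le\int_0^1\theta\Big(\frac{X(t,z)-p}r\Big)\Big(\tau_r|\partial_tX(t,z)|^2+\int_t^{t+\tau_r}|\partial_tX(s,z)|^2\dd s\Big)\dd z .
\]
As $\theta$ is integrable, this yields $\int_Sm^2r^\beta\cD\dd p\le C\tau_rD^*$. Hence $\int_{\{r>r_0\}}\cD\dd\lambda\le Cr_0^{-\beta}D^*$. Together with \eqref{eq:N} and \eqref{eq:hwi}, we obtain
\[
E\le C\sqrt D\,E^{\frac1{q+1}}+C\eps E+C_\eps\big(r_0^{q+1}+r_0^{-\beta}D^*\big).
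\]
Fix $\eps$ small, and then take $r_0$ to be a small multiple of $E^{1/(q+1)}$. We arrive at
\begin{equation}\label{eq:lojA}
D^*\ge cE^{2q/(q+1)} .
\end{equation}
Lemma \ref{lem:decay} with $\Lambda(s)=Cs^{-(q-1)/(q+1)}$ gives the rate for $E$. Lemma \ref{lem:coer} then gives the rate for $W_{q+1}(\mu,\mu^*)=\|Y\|_{L^{q+1}}$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof (Theorem \ref{thm:A}(ii))]
For $n\ge3$ let $Z_n$ be the set of odd multiples of $2^{-n}$ in $[1/4,3/4]$. Define $\mu_0$ by its pseudo-inverse
\[
X(0,z)=z+\sum_{n\ge3}2^{-n}n^{-2}\,\#\{z'\in Z_n:z'\le z\}.
\]
Then $\mu_0\le1$, and $\mu_0$ has compact support. For fixed $n$, the jumps of $X(t,\cdot)$ at the $2^{n-2}$ points of $Z_n$ are gaps in $\supp\mu(t)$. Their lengths $\ell_j$ start from $2^{-n}n^{-2}$ and satisfy $(\log\ell_j)'=w(y_j)\ge-C$, for some point $y_j$ of the gap. By part (i) and the monotonicity of $X$, there are a time $t_0$ and a compact interval $J\subset(a,b)$ which contains all these gaps for all $n$ and all $t\ge t_0$.

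For $t\ge t_0$ put $r=\max\{E(t)^{1/(q+1)},2^{-n}\}$. For large $t_0$ and $n$ we have $3r\le\dist(J,\{a,b\})$. Consider a cell with this $r$ and with $\dist(p,J)\le r$, so that $m\asymp r$. In its units, $\eta*u^*=0$ on $[-1,1]$, and \eqref{eq:tame} gives $|u(1)-u(-1)|\le C(1+N)$. By \eqref{eq:holder}, $w\ge g\ge-C(1+N)$ on $[-1,1]$. In the original units this means
\[
w\ge-Cr^\beta(1+N(p,r))\quad\text{on }B_r(p).
\]
The number of points $y_j$ in $B_r(p)$ is at most $1+2^n\mu(B_r(p))\le C2^nr(1+N)$. We average the bound for $w(y_j)$ over $p\in B_r(y_j)$, sum over $j$, and use \eqref{eq:N}:
\[
\frac{\mathrm d}{\mathrm dt}\,\frac1{\#Z_n}\sum_j\log\ell_j\ge-Cr^\beta\int_S(1+N)^2\dd p\ge-Cr^\beta\big(1+r^{-q-1}E\big)\ge-Cr^\beta .
\]

Suppose that $E(t)=O(t^{-\alpha})$ with $\alpha>(q+1)/\beta$. Then $E^{\beta/(q+1)}$ is integrable in time. At $T=2^{n\beta}$, the geometric mean of the $\ell_j$ is therefore at least $c2^{-n}n^{-2}$, with $c$ independent of $n$. The labels for which $X^*$ lies in the middle third of the $j$-th gap have measure at least $c\ell_j$, and they satisfy $|Y|\ge\ell_j/3$. By Lemma \ref{lem:coer} and the inequality of the means,
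\[
E(T)\ge c\sum_j\ell_j^{q+2}\ge c2^{-n(q+1)}n^{-2(q+2)}\ge cT^{-(q+1)/\beta}(\log T)^{-2(q+2)} .
\]
For large $n$ this is a contradiction.
\end{proof}

\section{The symmetric case}\label{sec:B}

\begin{theorem}[Convergence to the datum with a rate]\label{thm:B}
Let $q_a=q$ and $\int\omega=1$.

(i) For all $t>0$,
\[
E(t)\le Ct^{-\frac2{2q-1}},
\]
where $C$ depends only on $q$, $\omega$ and a bound on $\supp\mu_0$. The distribution functions of $\mu(t)$ and $\omega$ differ by at most $CE(t)^{1/(q+2)}$.

(ii) If $\supp\mu_0$ is connected and $\supp\omega$ is not, then $\int_0^\infty\sqrt{E}\dd t=\infty$. In particular, $E(t)=O(t^{-\alpha})$ fails for every $\alpha>2$.
\end{theorem}

In this section $\sigma=\mu-\omega$. At each time, $u=\psi'*\sigma$ is Lipschitz and tends to $0$ at $\pm\infty$.

\subsection{A one-sided H\"older bound for the velocity}

We first remove the hypothesis on the mass from Proposition \ref{prp:local}.

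\begin{lemma}[Dissipation without a mass bound]\label{lem:nomass}
Suppose that in a cell $\|\omega\|_\infty\le K$, and $u(y)-u(x)\le K(1+(y-x)^\beta)$ for all $x<y$. Suppose also that $u(y_0)-u(x_0)\ge1/K$ for some pair with $0<y_0-x_0\le K$. Then $D^*\ge c(K)$ in this cell.
\end{lemma}

\begin{proof}
All constants may depend on $K$. Let $\Omega(\ell)=\max\{\ell^{\beta/3},\ell^\gamma\}$. The quotient $(u(y)-u(x))/\Omega(y-x)$, $x<y$, attains its maximum $\Theta\ge c$. The length $\ell$ of a maximizing pair is at most $C$, since $\gamma>\beta$. We rescale once more, around the midpoint of this pair, with $r=\ell/2$ and $m=\Theta\Omega(\ell)r^{-\beta}$. Then $r/m\le C$ and $m^3r^{2\beta}\ge c$, so it suffices to show $D^*\ge c$ in the new units. As $\Omega$ is submultiplicative, in these units
\[
u(1)-u(-1)=1,\qquad u(y)-u(x)\le\Omega\big((y-x)/2\big)\quad\text{for }x<y .
\]
Either $u(1)\ge1/2$ or $u(-1)\le-1/2$. Hence $|u|\ge1/4$ on an interval $J\subset[-1,1]$ of fixed length, adjacent to $1$ or to $-1$. If $\mu(J)\ge1$, then $D\ge1/16$ and we are done.

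Let $\mu(J)<1$. On $[-1,1]$ we have $|u-u(0)|\le1$, and elsewhere $\sgn(x)(u(x)-u(0))\le C\jp x^\gamma$. Testing \eqref{eq:weak} with a fixed non-negative bump in $J$ and using \eqref{eq:sign}, we get
\[
\int|u-u(0)|\jp x^{-2-\beta}\dd x\le C .
\]
A dilated test function satisfies $|\cL[\zeta(\cdot/\rho)]|\le C\rho\jp x^{-2-\beta}$ for $\rho\ge1$. So \eqref{eq:weak} also gives $\mu(B_\rho(0))\le C\rho$, whence $\int\theta\dd\mu\le C$. Now Proposition \ref{prp:local} applies.
\end{proof}

\begin{proposition}[One-sided H\"older bound]\label{prp:holder}
There is $C_1$ such that for every $h>0$ with $h^{2q+1}\ge C_1D^*$,
\begin{equation}\label{eq:onesided}
u(y)-u(x)\le Ch\,(h+y-x)^\beta\qquad\text{for all }x<y .
\end{equation}
\end{proposition}

\begin{proof}
\step1{The touching profile} Let $\varrho=\jp x^{-1-\beta}$, and let $U$ be the odd primitive of $k*\varrho$. Then $U'\asymp\jp x^{\beta-1}$ and $\cL U=\varrho$. For a small constant $\delta>0$, to be fixed below, and for $x\le y$, put
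\[
\Psi_m(x,y)=U^{-1}\Big(\frac{u(y)}{mh^\beta}-\delta\Big)-U^{-1}\Big(\frac{u(x)}{mh^\beta}+\delta\Big)-\frac{y-x}h .
\]
Since $U$ is increasing and $\beta$-H\"older, $\Psi_m\le0$ implies
\begin{equation}\label{eq:noCross}
u(y)-u(x)\le mh^\beta\big(2\delta+C((y-x)/h)^\beta\big).
\end{equation}
If $\Psi_h\le0$ everywhere, this is \eqref{eq:onesided}. Otherwise we shall show that $D^*\ge ch^{2q+1}$, which is excluded for large $C_1$.

If $\Psi_m(x,y)\ge0$ with $m\ge h$, then $u(y)-u(x)\ge2\delta mh^\beta$ and $y-x$ is bounded. Thus such triples $(m,x,y)$ form a compact set. Take the largest such $m$. Then $\Psi_m\le0$ everywhere, with equality at some pair. We pass to a cell $(p,h,m)$, which does not increase $\|\omega\|_\infty$. For a suitable $p$, the pair becomes $x_0<y_0$, and $e=u-U$ satisfies
\begin{equation}\label{eq:corridor}
e\le\delta=e(y_0)\ \text{ on }[x_0,\infty),\qquad e\ge-\delta=e(x_0)\ \text{ on }(-\infty,y_0].
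\end{equation}
As $m^3h^{2\beta}\ge h^{2q+1}$, it remains to show that $D^*\ge c$ in this cell.

\step2{Touching near the center} If $[x_0,y_0]\subset[-2,2]$, then $u(y_0)-u(x_0)\ge2\delta$. In view of \eqref{eq:noCross}, Lemma \ref{lem:nomass} applies.

\step3{Touching far out} Otherwise, by symmetry, we may assume that $y_0>2$ and $y_0\ge|x_0|$. Let $J=[\max\{x_0,y_0/2\},y_0]$. For small $\delta$ we have $u\ge U-\delta\ge cy_0^\beta$ on $J$. We claim that $\mu(J)\ge cy_0^{-\beta}$. This gives $D\ge cy_0^\beta\ge c$ and ends the proof. Note that $\cL e=\mu-\omega-\varrho\le\mu-\varrho$.

If $x_0\le y_0/2$, take $\zeta=\zeta_1(\cdot/y_0)$, where $0\le\zeta_1\le1$ is a fixed non-zero bump in $[1/2,1]$. By \eqref{eq:corridor} and \eqref{eq:sign}, $e\,\cL\zeta\le\delta|\cL\zeta|$ everywhere. Hence
\[
\mu(J)\ge\int\zeta\varrho-\delta\|\cL\zeta\|_{L^1}\ge(c-C\delta)y_0^{-\beta},
\]
and we fix $\delta$ so that $c-C\delta>0$.

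If $x_0>y_0/2$, then $J=[x_0,y_0]$ and $\mu(J)\ge Le(y_0)-Le(x_0)$. Let $\bar e(x)=\delta\sgn(2x-x_0-y_0)$. The Lipschitz function $e$ agrees with $\bar e$ at $x_0$ and $y_0$, so
\[
L(e-\bar e)(y_0)-L(e-\bar e)(x_0)=c_\beta\int(\bar e-e)(x)\big(|x-y_0|^{-1-\beta}-|x-x_0|^{-1-\beta}\big)\dd x .
\]
By \eqref{eq:corridor}, both factors of the integrand have the sign of $2x-x_0-y_0$. Therefore
\[
\mu(J)\ge L\bar e(y_0)-L\bar e(x_0)=c\delta(y_0-x_0)^{-\beta}\ge c\delta y_0^{-\beta}.\qedhere
\]
\end{proof}

\subsection{From the velocity to the energy}

\begin{proposition}[\L{}ojasiewicz inequality]\label{prp:lojB}
With $R=R(t)$ as in Lemma \ref{lem:supp},
\[
D^*\ge c\min\big\{E^{q+1/2},\ R^{q/2-2}E^{3/2}\big\}.
\]
\end{proposition}

\begin{proof}
It suffices to prove, for every $h$ as in Proposition \ref{prp:holder}, that
\begin{equation}\label{eq:goal}
E\le Ch^2+C\big(DR^{2-q/2}\sqrt E\big)^{1/2}.
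\end{equation}
As $E\le E(0)\le C$, we may assume $h\le1$.

\step1{Size of $u$} Let $K\ge4R_0$. By \eqref{eq:bump}, each of the intervals $\pm[K,2K]$ contains a point where $|u|\le CK^{(\beta-1)/2}\sqrt E$. By \eqref{eq:onesided},
\[
|u|\le A:=C\big(hK^\beta+K^{(\beta-1)/2}\sqrt E\big)\quad\text{on }[-K,K].
\]
Replacing $K$ by $\max\{K,|x|\}$ shows that $|u(x)|\le A\jp x^\beta$ on $\R$. The constants in the next two steps do not depend on $K$.

\step2{Local Sobolev norm} Let $B=[-3R_0,3R_0]$. We claim that
\begin{equation}\label{eq:sob}
\iint_{B\times B}\frac{(u(x)-u(y))^2}{|x-y|^{1+\beta}}\dd x\dd y\le CA^2 .
\end{equation}
Let $Q(\ell)$ be the integral of $(u(x+\ell)-u(x))^2$ over all $x$ with $x,x+\ell\in B$. For $h^q\le\ell\le6R_0$ put $\rho=\ell^{1/q}\ge h$. By \eqref{eq:onesided}, $u(y)-u(x)\le Ch(\rho^\beta+\rho^{\beta-1}(y-x))$ for $x<y$. On $B$, the function
\[
\bar u(y)=\min_{x\in B,\ x\le y}\big(u(x)+Ch\rho^{\beta-1}(y-x)\big)
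\]
is therefore within $Ch\rho^\beta$ of $u$, and its slope is at most $Ch\rho^{\beta-1}$. Thus $|\bar u|\le CA$, and its total variation is at most $CA\rho^{\beta-1}$. It follows that
\[
Q(\ell)\le C\big(h^2\rho^{2\beta}+A^2\ell\rho^{\beta-1}\big)\le CA^2\ell^{2\beta/q}.
\]
For $\ell\le h^q$ we use $u'\ge-\|V''\|_\infty$. It shows that $|u(x+\ell)-u(x)|\le Ch^q$, and that the total variation of $u$ on $B$ is at most $C$. Hence $Q(\ell)\le Ch^q\ell$. Integrating against $\ell^{-1-\beta}\dd\ell$ gives \eqref{eq:sob}, because $2\beta/q>\beta$ and $q(2-\beta)\ge2$.

\step3{Virial identity} Take $\zeta\in C_c^\infty(-2R_0,2R_0)$ with $\zeta(x)=x$ on $[-R_0,R_0]$. By symmetrization, $\int xu\dd\sigma=-qE$. Hence
\[
qE=-\int\zeta u\dd\sigma-\int(x-\zeta)u\dd\mu .
\]
For smooth bounded $u$, formula \eqref{eq:L} gives
\[
2u\cL u-\cL(u^2)=c_\beta'\int\sgn(y-x)\frac{(u(x)-u(y))^2}{|x-y|^{2+\beta}}\dd y .
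\]
Applying this to mollifications of $u$ and passing to the limit, we obtain
\[
2\int\zeta u\dd\sigma=-\int u^2\cL\zeta\dd x-\frac{c_\beta'}2\iint\frac{\zeta(x)-\zeta(y)}{x-y}\,\frac{(u(x)-u(y))^2}{|x-y|^{1+\beta}}\dd x\dd y .
\]
By Steps 1 and 2, the right-hand side is at most $CA^2$ in modulus. We fix $K$ so large that $CA^2\le E/2+C'h^2$. Finally, \eqref{eq:bump} bounds the mass of $\mu$ in $\{\ell\le|x|\le2\ell\}$ by $C\ell^{-q/2}\sqrt E$ for $\ell\ge R_0$. Thus $\int(x-\zeta)^2\dd\mu\le CR^{2-q/2}\sqrt E$, and Cauchy--Schwarz gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:B})]
\emph{Ad (i):} Let $\alpha=1/(2q-1)<1$ and $H(T)=1+\max_{t\le T}(1+t)^\alpha\sqrt{E(t)}$. By Lemma \ref{lem:supp}, for $t\le T$,
\[
R(t)^{2-q/2}\le R_T:=C\big(H(T)(1+T)^{1-\alpha}\big)^\kappa,\qquad\kappa=\frac{4-q}{2(3-q)}<1 .
\]
By Proposition \ref{prp:lojB}, Lemma \ref{lem:decay} applies with $\Lambda(s)=C(s^{1/2-q}+R_Ts^{-1/2})$. It gives $\sqrt{E(T)}\le C(T^{-\alpha}+R_T/T)$. For $T\ge1$ this implies $(1+T)^\alpha\sqrt{E(T)}\le CH(T)^\kappa$. Since $H$ is non-decreasing and $H(1)\le C$, we get $H\le CH^\kappa$. So $H$ is bounded, which is the asserted rate.

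If $|f(x)|=2s$ at some point, then $f$ keeps its sign and satisfies $|f|\ge s$ on an adjacent interval of length $cs$, because $\omega$ is bounded. By \eqref{eq:bump}, $s^2\le Cs^{1-q/2}\sqrt E$, that is, $s\le CE^{1/(q+2)}$.

\emph{Ad (ii):} Let $J$ be a non-degenerate compact interval in a bounded gap of $\supp\omega$. Let $\chi$ be a smooth cut-off which is supported in this gap and equals $1$ near $J$. For $x\in J$,
\[
u(x)=\int\psi'(x-y)\chi(y)\dd\mu(y)+\int\psi'(x-y)(1-\chi(y))\dd\sigma(y).
\]
The modulus of the first term is at most $C\int\chi\dd\sigma\le C\sqrt E$. The second integrand is a sum, over dyadic $\ell\ge1$, of $\ell^\beta$ times bumps at scale $\ell$. Since $\beta<q/2$, \eqref{eq:bump} gives $\sup_J|u|\le C\sqrt E$.

Suppose that $\int_0^\infty\sqrt E\dd t<\infty$. The support of $\mu(t_0)$ is an interval, and by (i) it contains $J$ for large $t_0$. So the middle third of $J$ has positive mass at time $t_0$. If $t_0$ is large, the bound on $u$ prevents this mass from ever leaving $J$. This contradicts $\mu(t)(J)\le C\sqrt{E(t)}\to0$.
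\end{proof}

\section{Conclusion}

For stronger attraction, \eqref{eq:lojA} gives the optimal decay exponent for bounded initial data, for every datum and all exponents $1<q<2$, $q\le q_a\le2$. The constant is not explicit, since Proposition \ref{prp:local} rests on compactness.

In the symmetric case, the best exponent valid for all bounded, compactly supported data lies between $2/(2q-1)$ and $2$. These bounds meet as $q\to1$, but we have not closed the gap. The loss occurs in Proposition \ref{prp:holder}, which follows an excess mass of size $h$ only until it has spread over a length $h$. To reach the exponent $2$, one would have to follow it up to the size of the support. The case $q_a<q$ is not addressed here.

\begin{thebibliography}{99}
\bibitem{BCLR} D.~Balagu\'e, J.~A.~Carrillo, T.~Laurent, G.~Raoul, Dimensionality of local minimizers of the interaction energy, \emph{Arch. Ration. Mech. Anal.} 209 (2013), 1055--1088.
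\bibitem{BGR} R.~M.~Blumenthal, R.~K.~Getoor, D.~B.~Ray, On the distribution of first hits for the symmetric stable processes, \emph{Trans. Amer. Math. Soc.} 99 (1961), 540--554.
\bibitem{CDM} J.~A.~Carrillo, M.~G.~Delgadino, A.~Mellet, Regularity of local minimizers of the interaction energy via obstacle problems, \emph{Comm. Math. Phys.} 343 (2016), 747--781.
\bibitem{CCCF} L.~Chizat, M.~Colombo, R.~Colombo, X.~Fern\'andez-Real, Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies, arXiv:2603.01977.
\bibitem{DFHM} M.~Di Francesco, M.~Fornasier, J.-C.~H\"utter, D.~Matthes, Asymptotic behavior of gradient flows driven by nonlocal power repulsion and attraction potentials in one dimension, \emph{SIAM J. Math. Anal.} 46 (2014), 3814--3837.
\bibitem{FHS} M.~Fornasier, J.~Ha\v skovec, G.~Steidl, Consistency of variational continuous-domain quantization via kinetic theory, \emph{Appl. Anal.} 92 (2013), 1283--1298.
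\bibitem{FHuS} M.~Fornasier, H.~Huang, L.~Sun, The nonlocal attraction-repulsion transport equation with power kernels, arXiv:2607.04424.
\bibitem{H} J.-C.~H\"utter, \emph{Minimizers and Gradient Flows of Attraction-Repulsion Functionals with Power Kernels and Their Total Variation Regularization}, Master's thesis, TU M\"unchen, 2013, arXiv:1310.1115.
\bibitem{KNV} A.~Kiselev, F.~Nazarov, A.~Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, \emph{Invent. Math.} 167 (2007), 445--453.
\bibitem{LR} Z.~Lin, P.~Rigollet, Sharp convergence of Wasserstein gradient flows for spectrally nonnegative interaction energies, arXiv:2609.27008.
\bibitem{Mo} L.~Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.
\bibitem{OV} F.~Otto, C.~Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000), 361--400.
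\bibitem{Ri} M.~Riesz, Int\'egrales de Riemann--Liouville et potentiels, \emph{Acta Sci. Math. (Szeged)} 9 (1938), 1--42.
\bibitem{RSW} M.~Rosenzweig, D.~Slep\v cev, L.~Wang, Wasserstein gradient flows of Maximum Mean Discrepancy with energy kernels, arXiv:2608.01182.
\end{thebibliography}

\end{document}
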